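\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\zs}{z_\ast}
\newcommand{\ys}{y^\ast}
\newcommand{\as}{a^\ast}
\newcommand{\bm}{\overline m}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Jumps of the dominant trait for the infinitesimal model in the regime of small variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
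We consider Fisher's infinitesimal model of sexual reproduction with a trait-dependent mortality rate $m$, when the segregational variance vanishes. If $m$ varies by more than the birth rate, the dominant trait may jump. We identify the limit across such jumps, in any dimension. Between jumps the population is Gaussian and follows the gradient flow of $m$. The jump times are given by a minimization over pedigrees, which also yields the large deviations of the trait distribution. Each jump is resolved by a unique eternal solution of the model without variance, and this solution selects the landing point. Convergence holds as long as the jumps of the limit trajectory satisfy a regularity condition. We check this condition for the escape from a local minimum. For a double well whose lower part is convex, we obtain the limit for all times.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the limit $\e\to0$ of the Cauchy problem
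\begin{equation}\label{P}
\e^2\p_tf_\e+m(z)f_\e=\frac{Q_\e(f_\e,f_\e)}{\int f_\e},\quad t>0,\ z\in\R^d,\qquad f_\e(0)=f_\e^0,
\end{equation}
where $f_\e(t)$ is a nonnegative measure and
\[
Q_\e(\mu,\nu)(z):=\frac1{(\pi\e^2)^{d/2}}\iint\exp\Big(-\frac1{\e^2}\Big|z-\frac{z_1+z_2}2\Big|^2\Big)\mu(dz_1)\,\nu(dz_2).
\]
Here $z$ is a phenotypic trait and $m$ is the mortality rate. Births occur at rate one, and the trait of a child is Gaussian around the mean of its parents. This is the infinitesimal model of quantitative genetics \cite{Fisher,BEV}. We work with the trait distribution $g_\e=f_\e/\int f_\e$, which solves
\begin{equation}\label{Pg}
\e^2\p_tg_\e=Q_\e(g_\e,g_\e)-(1+m-\bm_\e)\,g_\e,\qquad \bm_\e(t):=\int m\,g_\e(t).
\end{equation}
A trait-independent competition term in \eqref{P} would leave \eqref{Pg} unchanged.

For asexual populations, the analogous limit is a constrained Hamilton--Jacobi equation \cite{DJMP,BMP}. That equation remains meaningful when the dominant trait jumps \cite{CL}.

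For \eqref{P}, the available theory describes continuous motion. Let $\Gamma_\e$ be the centered Gaussian with covariance $\e^2I$. Calvez, Garnier and Patout \cite{CGP} built stationary states close to translates of $\Gamma_\e$, at local minima where $m<1+\min m$. Patout \cite{Patout} proved, for $d=1$ and nearly Gaussian data, that $g_\e(t)$ stays close to $\Gamma_\e(\cdot-\zs(t))$, where
\begin{equation}\label{flow}
\dot z_\ast=-\nabla m(\zs).
\end{equation}
His structural hypothesis is
\begin{equation}\label{condM}
\inf_{t,z}\big[1+m(z)-m(\zs(t))-\nabla m(\zs(t))\cdot(z-\zs(t))\big]>0 .
\end{equation}
Guerand, Hillairet and Mirrahimi \cite{GHM} derived \eqref{flow} from moment estimates, in a convexity zone where $m<1+\min m$. Hillairet and Mirrahimi \cite{HM} proved the local stability of the concentrated stationary states at minima. They also showed that no such state exists at an extremum where $m>1+\min m$. Long-time results for related models are known under weak selection \cite{Raoul}, and for discrete generations with convex selection \cite{CLP,CPS}.

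The simulations in the last section of \cite{Patout} show what these results leave out. In a double well that violates \eqref{condM}, the population settles in the upper well, waits, and then moves abruptly to the lower one. The height of the barrier seems to be irrelevant. To our knowledge, the limit of \eqref{P} during and after such a jump has not been identified. We determine when a jump happens, what it looks like, where it lands, and how the evolution goes on.

\begin{ass}\label{ass}
The function $m\in C^2(\R^d)$ is nonnegative, tends to $+\infty$ at infinity, and satisfies $|D^2m(z)|\le C(1+|z|)^p$ for some integer $p\ge0$. There is $z_0\in\R^d$ such that
\[
\sup_{0<\e\le1}\int e^{\beta|z-z_0|^2/(2\e^2)}g_\e(0,dz)<\infty\qquad\text{for every }\beta<1 .
\]
\end{ass}

The data $\delta_{z_0}$, $\Gamma_\e(\cdot-z_0)$ and those of \cite{Patout} are all allowed. Jumps are caused by exponentially rare individuals, so we begin by measuring how rare each trait is.

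\begin{definition}[Cost of a trait]\label{def u}
Let $\zs$ be a left-continuous, piecewise continuous curve, and set
\[
a(t,y):=m(\zs(t))-1-m(y).
\]
A \emph{pedigree} is built by finitely many uses of the following rules.
\begin{itemize}[label=$\triangleright$]
\item At any time $t\ge0$, an individual with trait $\zs(t)$, called a founder, has cost $0$.
\item Keeping an individual with trait $y$ alive from time $s$ to time $t$ adds $-\int_s^ta(\cdot,y)$ to its cost.
\item Two individuals alive at the same time, with traits $y_1,y_2$ and costs $c_1,c_2$, produce a child with any trait $y$, at cost $c_1+c_2+|y-\frac{y_1+y_2}2|^2$.
\end{itemize}
We let $u(t,y)$ be the infimum of the costs of an individual with trait $y$ at time $t$.
\end{definition}

The function $v=u$ satisfies
\begin{align}
v(t,\zs(t))&\le0,\label{S1}\\
v(t,y)&\le v(s,y)-\int_s^ta(\cdot,y)\qquad(s\le t),\label{S2}\\
v(t,y)&\le v(t,y_1)+v(t,y_2)+\Big|y-\frac{y_1+y_2}2\Big|^2.\label{S3}
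\end{align}
A function with values in $\R\cup\{+\infty\}$ that satisfies \eqref{S1}--\eqref{S3} is called a \emph{subsolution}. By induction on the pedigree, every subsolution lies below $u$.

The number $a(t,y)$ is the relative growth rate of rare individuals with trait $y$, births not counted. A jump starts when a trait with a positive growth rate reaches cost zero.

\begin{definition}[Regular jump]\label{def reg}
A time $T>0$ is \emph{regular} if there is a trait $\ys$, the \emph{pioneer}, with the following properties. We write $z_-=\zs(T)$ and $\as=a(T,\ys)$, and $S$ is the segment $[z_-,\ys]$.
\begin{enumerate}[label=(R\arabic*)]
\item The zero set of $u(T,\cdot)$ is $S$.
\item $\as>0$, and $\displaystyle\liminf_{\theta\downarrow0}\ \theta^{-1}\inf_{|y-z_-|\ge r}u(T-\theta,y)\ge\as$ for every $r>0$.
\item $(\ys-z_-)\cdot\nabla m<0$ at every point of $S$ where $m\le m(\ys)+1$.
\end{enumerate}
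\end{definition}

Conditions (R1) and (R2) express that a single trait arrives at cost zero, with positive speed. The rest of $S$ consists of its hybrids with the resident population. Condition (R3) excludes a competing well on the way, and puts no bound on the height of the barriers.

The jump itself takes a time of order $\e^2$. On that scale \eqref{Pg} reduces to the model without variance, studied by Frouvelle and Taing \cite{FT}:
\begin{equation}\label{P0}
\p_\tau G=Q_0(G,G)-\Big(1+m-\int mG\Big)G .
\end{equation}
Here $Q_0(\mu,\nu)$ is the image of $\mu\otimes\nu$ under $(z_1,z_2)\mapsto(z_1+z_2)/2$.

\begin{prop}[Jump profile]\label{profile}
Let $S=[z_-,\ys]$ satisfy $\as:=m(z_-)-1-m(\ys)>0$ and {\rm(R3)}. Up to a translation in $\tau$, equation \eqref{P0} has exactly one solution $(G(\tau))_{\tau\in\R}$, other than $\delta_{z_-}$, which consists of probability measures on $S$ and satisfies
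\begin{equation}\label{fast}
\int|y-z_-|\,G(\tau,dy)=O(e^{a'\tau})\quad\text{as }\tau\to-\infty,\quad\text{for every }a'<\as .
\end{equation}
As $\tau\to+\infty$, it converges weakly to a Dirac mass $\delta_{z_+}$. The \emph{landing point} $z_+\in S$ satisfies
\begin{equation}\label{landing}
m(\ys)<m(z_+)<m(\ys)+1<m(z_-).
\end{equation}
\end{prop}

\begin{definition}[Limit trajectory]\label{def traj}
Set $T_0=0$ and $\zs(0)=z_0$. Given $T_n$ and $z_n$, continue $\zs$ for $t>T_n$ as the solution of \eqref{flow} issued from $z_n$. Let $T_{n+1}$ be the supremum of the times $T>T_n$ for which there is $\kappa>0$ such that, on $(T_n,T]\times\R^d$,
\begin{equation}\label{kappa}
u\ge0,\qquad\text{and}\qquad u\ge\kappa\ \text{ wherever }\ a\ge-\kappa .
\end{equation}
If $T_{n+1}$ is finite and regular, let $G_{n+1}$ be the jump profile and $z_{n+1}$ its landing point, and iterate. Otherwise stop, and set $T_{\max}=T_{n+1}$. If the iteration never stops, set $T_{\max}=\lim T_n$.
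\end{definition}

We shall see that $T_{n+1}>T_n$. The construction depends only on $m$ and $z_0$. Our main result is that it gives the limit of \eqref{Pg}. We write $Z_\e$ and $\Sigma_\e$ for the mean and the covariance of $g_\e$.

\begin{thm}[Convergence across the jumps]\label{main}
Under Assumption \ref{ass}, the following hold as $\e\to0$.
\begin{enumerate}[label=\rm(\roman*)]
\item Locally uniformly on $(0,T_{\max})\setminus\{T_1,T_2,\dots\}$,
\[
Z_\e(t)\to\zs(t),\qquad\e^{-2}\Sigma_\e(t)\to I,\qquad\|g_\e(t)-\Gamma_\e(\cdot-Z_\e(t))\|_{TV}\to0 .
\]
\item For each such $t$ and each nonempty open set $O$, we have $-\e^2\log g_\e(t)(O)\to\inf_Ou(t,\cdot)$.
\item For each $T_n\in(0,T_{\max})$ there are times $t_\e\to T_n$ such that $g_\e(t_\e+\e^2\tau)\to G_n(\tau)$ weakly, locally uniformly in $\tau\in\R$.
\end{enumerate}
\end{thm}

Under \eqref{condM}, the parabola $\frac12|y-\zs(t)|^2$ is a subsolution and $T_1=\infty$. The same conclusion holds if $m(z_0)<1+\min m$. The earlier results are thus situations without jumps. The next theorem treats the escape from an upper well, and its hypotheses bear only on $m$.

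\begin{thm}[Escape from a local minimum]\label{escape}
Let $z_\loc$ be a non-degenerate local minimum with $m(z_\loc)>1+\min m$, and set
\begin{equation}\label{Tloc}
T_\loc:=\min_{y\,:\,m(y)<m(z_\loc)-1}\ \frac{|y-z_\loc|^2}{2\,(m(z_\loc)-1-m(y))}.
\end{equation}
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose that this minimum is attained at a single point $y_\loc$, that $I+T_\loc D^2m(y_\loc)$ is positive definite, and that $[z_\loc,y_\loc]$ satisfies {\rm(R3)}. Then $T_1$ is finite and regular for all $z_0$ in a neighborhood of $z_\loc$. The pair $(T_1,\ys)$ is the only solution near $(T_\loc,y_\loc)$ of
\begin{equation}\label{w}
w=0,\quad\nabla_yw=0,\qquad\text{where }w(t,y):=\tfrac12|y-z_0|^2-\int_0^ta(\cdot,y).
\end{equation}
It equals $(T_\loc,y_\loc)$ when $z_0=z_\loc$.
\item Suppose that $d=1$ and that $\{m<m(z_\loc)\}$ is an interval on which $m''>0$. Then the hypotheses of {\rm(i)} hold, and $T_2=T_{\max}=\infty$ for all $z_0$ near $z_\loc$. Thus Theorem \ref{main} applies for all times. There is exactly one jump, after which $\zs$ follows \eqref{flow} from the landing point to the global minimum.
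\end{enumerate}
\end{thm}

Part (ii) puts no restriction on the barrier. It applies for instance to $m=\lambda z^2(z-\alpha)(z-\alpha')+\mathrm{const}$, with $0<\alpha<\alpha'\le3\alpha/2$ and $\lambda$ large. For a general $m$, we do not prove that every $T_n$ is regular, nor that jumps cannot accumulate; see Section \ref{sec disc}.

\section{Heuristics and method of proof}

Put $u_\e=-\e^2\log g_\e$. Then $\p_tu_\e=1+m-\bm_\e-Q_\e(g_\e,g_\e)/g_\e$. Laplace's method suggests the obstacle problem
\[
\max\big\{\p_tu+a,\ u-\mathcal Tu\big\}=0,\qquad\mathcal Tu(y):=\inf_{y_1,y_2}\Big[u(y_1)+u(y_2)+\Big|y-\frac{y_1+y_2}2\Big|^2\Big].
\]
The identity $u=\mathcal Tu$, solved by parabolas, underlies \cite{CGP,Patout,Garnier}. Where it fails, the population is made of old survivors rather than newborns. Definition \ref{def u} is the variational form of this problem. Pedigrees were used for a different purpose in \cite{CLP}.

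The obstacle problem does not tell where a jump lands. At a jump, $u$ vanishes on a whole segment, and the outcome is decided at order one, by \eqref{P0}. The Dirac mass $\delta_{z_-}$ has a continuum of unstable directions for \eqref{P0}, one for each $y$ with $a(T,y)>0$. There is no spectral gap below the top rate $\as$. The main task is to show that only the direction $\ys$ is excited. This requires carrying information from the scale $e^{-1/\e^2}$ to the scale one, and then back to the scale $e^{-1/\e^2}$ in preparation for the next jump.

Our tool is an estimate of the moments of $e^{\phi/\e^2}g_\e$, where $\phi$ is close to a subsolution. For $\phi=0$ it is the moment closure of \cite{GHM,FT}, which is akin to the Povzner inequalities of kinetic theory \cite{Bobylev}. Near a jump we choose $\phi$ depending on the unknown time $t_\e$. We then estimate the fastest growing traits backward in time and all others forward, as in the Lyapunov--Perron method. The overall scheme, an induction on invasions up to the first degenerate one, is familiar from adaptive dynamics \cite{CKS}.

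The article is organized as follows.
\begin{itemize}[label=$\triangleright$]
\item Section \ref{sec prel} collects properties of $u$ and the lower bound on $g_\e$.
\item Section \ref{sec mom} proves the weighted moment estimate, and Section \ref{sec slow} applies it between two jumps.
\item Section \ref{sec prof} constructs the jump profile, and Section \ref{sec jump} proves convergence to it.
\item Theorems \ref{main} and \ref{escape} are proved in Sections \ref{sec main} and \ref{sec esc}.
\end{itemize}

\section*{Index of notations}
\begin{tabular}{@{}ll}
$'$ & derivative in the fast time $\tau$, that is $\e^2\p_t$ (except in $a'$, $m''$ and similar symbols)\\
$g,\ Z,\ \Sigma,\ \bm$ & the same objects as above, with the index $\e$ dropped\\
$V_j$ & centered moment $\int|y-Z|^jg$\\
$\xi$ & $y-(y_1+y_2)/2$\\
$B_r,\ S_r$ & closed $r$-neighborhoods of the origin and of the set $S$\\
$[v]_{r,M}(y)$ & $\min\big(M,\ \inf_{|y'-y|\le r}v(y')\big)$
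\end{tabular}

\section{Preliminary results: the cost function and lower bounds}\label{sec prel}

\subsection{The equation}
The map $f\mapsto Q_\e(f,f)/\int f$ is Lipschitz in total variation on nonnegative measures. Picard iteration therefore gives a unique global solution of \eqref{P}, as in \cite{FT}. All moments are propagated, so \eqref{Pg} can be tested against functions of polynomial growth. For a bounded Borel set $A$, Duhamel's formula gives
\begin{align}
g(t)(A)&\ge g(s)(A)\exp\Big(\frac1{\e^2}\int_s^t\big(\bm-1-\sup_Am\big)\Big)\qquad(s\le t),\label{surv}\\
g(t)(A)&\ge e^{-1-\sup_Am}\inf_{t-\e^2\le s\le t}Q_\e(g(s),g(s))(A).\label{birth}
\end{align}
The mean and the covariance satisfy
\begin{equation}\label{ZS}
Z'=-\int(y-Z)(m-\bm)g,\qquad\Sigma'=\frac{\e^2I-\Sigma}2-\int(y-Z)^{\otimes2}(m-\bm)g .
\end{equation}
Suppose that $Z$ is bounded, $k\ge p+4$ and $\nu:=V_k^{1/k}\le1$. Taylor's formula then yields
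\begin{equation}\label{taylor}
\int|m-m(Z)|g\le C\nu,\qquad Z'=-\Sigma\nabla m(Z)+O(\nu^3),\qquad\Sigma'=\frac{\e^2I-\Sigma}2+O(\nu^3).
\end{equation}

\subsection{The cost function}
We say that $v$ is \emph{$\lambda$-subadditive} if $v(y)\le v(y_1)+v(y_2)+\lambda|\xi|^2$ for all $y,y_1,y_2$. For a convex set $K$, the function $\frac\lambda2\dist(\cdot,K)^2$ is $\lambda$-subadditive. If $v\ge0$ is $\lambda$-subadditive, so are $\min(v,M)$ and $[v]_{r,M}$. For the latter, move each $y_i$ by $h_i$ and $y$ by $(h_1+h_2)/2$.

Along the limit trajectory, $m(\zs)$ is nonincreasing by \eqref{landing}. We fix $R$ such that $B_R\supset\{m\le m(z_0)\}$. Then $\zs\in B_R$, and $a<-1$ outside $B_R$.

\begin{lem}[Properties of $u$]\label{lem u}
Suppose that $u(T,\cdot)\not\equiv-\infty$. For $t\le T$:
\begin{enumerate}[label=\rm(\alph*)]
\item $\frac12(|y|-R)_+^2\le u(t,y)\le\frac12|y-\zs(t)|^2$;
\item $u(t,\cdot)$ is locally Lipschitz;
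\item $\limsup_{s\uparrow t}u(s,y)\le u(t,y)$, if $t>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{S1} and \eqref{S3}, $u\le|y-\zs|^2$. A bound $u\le c|y-\zs|^2$ improves to $\frac{2c}{1+2c}|y-\zs|^2$, by \eqref{S3} with $y_1=y_2$. Iterating gives the upper bound. Next, \eqref{S3} gives $u\le2u$. A negative value of $u$ must then be $-\infty$, and it spreads to all traits and all later times. So $u\ge0$ on $[0,T]$. It follows that $\max(u,\frac12(|y|-R)_+^2)$ is a subsolution, because $a<0$ outside $B_R$.

(b) We may assume that the last individual of a pedigree has two parents, since a founder can be regarded as the child of two founders. The parents have nonnegative costs. In a nearly optimal pedigree, the last $|\xi|$ is therefore locally bounded. Changing the last trait from $y$ to $y'$ changes the cost by at most $C|y-y'|$.

(c) In a given pedigree, replace each time $t'$ by $\min(t',s)$ and move the founders accordingly. The cost changes by $o(1)$ as $s\uparrow t$.
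\end{proof}

\begin{lem}\label{lem pos}
In Definition \ref{def traj}, $T_{n+1}>T_n$.
\end{lem}
\begin{proof}
Let $S$ be the zero set of $u(T_n,\cdot)$. It is a segment containing $z_n$. For $n=0$ it is $\{z_0\}$, since $u(0,y)=\frac12|y-z_0|^2$. By (R3) and \eqref{landing}, $m>m(z_n)-1$ on $S$. So there are $r,\kappa>0$ such that $a(t,\cdot)<-\kappa$ on $S_{2r}$ for $t>T_n$. The function $U=[u(T_n,\cdot)]_{r,1}$ vanishes on $S_r$ and has a positive lower bound outside $S_{2r}$. For $\Lambda$ large, extending $u$ beyond $T_n$ by $(1-\Lambda(t-T_n))U$ gives a subsolution for a short time. This proves \eqref{kappa}, with a smaller $\kappa$.
\end{proof}

\subsection{Lower bounds}
\begin{lem}\label{lower}
Suppose that $g_\e(t)\to\delta_{\zs(t)}$ weakly for almost every $t\in(0,T)$. Then for $0<t<T$, every $y$ and every ball $B$ centered at $y$,
\[
\limsup_{\e\to0}\big[-\e^2\log g_\e(t)(B)\big]\le u(t,y).
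\]
\end{lem}
\begin{proof}
Let $v(t,y)\in[0,\infty]$ be the supremum of $\limsup[-\e^2\log g_\e(t_\e)(B)]$ over all such balls $B$ and all families $t_\e\to t$. Fatou's lemma gives $\liminf\int_s^t\bm\ge\int_s^tm(\zs)$, so \eqref{surv} implies \eqref{S2}. For \eqref{S1}, apply \eqref{surv} from a time $s<t$ at which convergence holds, and let $s\uparrow t$. For open balls $B,B^1,B^2$ of radius $r$ centered at $y,y_1,y_2$, we have
\[
Q_\e(g,g)(B)\ge c_r\,e^{-(|\xi|+2r)^2/\e^2}g(B^1)\,g(B^2).
\]
With \eqref{birth}, this gives \eqref{S3}. So $v$ is a subsolution on $(0,T)$. Events at time $0$ in a pedigree can be slightly delayed, with an arbitrarily small change of cost. Hence $v\le u$.
\end{proof}

\section{A weighted moment estimate}\label{sec mom}

Fix $\eta,\delta,r\in(0,1)$ and a bounded set $A$. A bounded function $\phi(t,y)\ge0$, Borel in $y$, is a \emph{barrier} on a time interval if:
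\begin{enumerate}[label=(B\arabic*)]
\item $\phi(t,\cdot)$ is $(1-\eta)$-subadditive;
\item $\phi(t,y)=0$ for $|y-Z(t)|\le r$;
\item $\p_t\phi\le1+m-\bm-\delta$ outside $A$, and $\p_t\phi\le0$ on $A$.
\end{enumerate}
Differential inequalities are meant in integrated form. Thus $\phi$, and the quantity $\N$ below, may jump downward but not upward. Continuation arguments for upper bounds apply as usual.

\begin{lem}\label{key}
For every large enough integer $k$ there are $K,c,C,\delta_1>0$ with the following property. If $\phi$ is a barrier and $Z$ stays in a given bounded set, then
\[
\N:=\int|y-Z|^ke^{\phi/\e^2}g+KV_2^{k/2}
\]
satisfies, as long as $\N\le\delta_1$,
\begin{equation}\label{keyineq}
\int e^{\phi/\e^2}g\le2,\qquad\N'\le-c\,\N+C\e^k+C\int_Ae^{\phi/\e^2}g .
\end{equation}
The constants depend on $m,k,\eta,\delta,r$ and the bounds on $A$ and $Z$, but not otherwise on $\phi$.
\end{lem}
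\begin{proof}
Set $\tilde g=e^{\phi/\e^2}g$, $N_j=\int|y-Z|^j\tilde g$ and $N=N_k\ge V_k$. By (B2), for small $\delta_1$,
\[
N_0\le1+r^{-k}N\le2,\qquad N_2\le V_2+r^{2-k}N .
\]
By (B1), the weighted birth term is controlled by births from the weighted measure:
\begin{equation}\label{tilt}
e^{\phi/\e^2}Q_\e(g,g)\le\eta^{-d/2}\,Q_{\e/\sqrt\eta}(\tilde g,\tilde g).
\end{equation}
Integrate against $|y-Z|^k\le(\frac12|y_1-Z|+\frac12|y_2-Z|+|\xi|)^k$ and expand. The two pure powers of $|y_i-Z|$ give $2^{1-k}N_0N$. H\"older's inequality bounds the other terms. We get
\[
\int|y-Z|^ke^{\phi/\e^2}Q_\e(g,g)\le\eta^{-d/2}2^{2-k}N+C\big(N_{k-1}^{k/(k-1)}+\e^k\big).
\]
Take $k\ge p+4$ so large that $\eta^{-d/2}2^{2-k}\le\delta/4$. Interpolation between $N_2$ and $N_k$, followed by Young's inequality, gives
\[
CN_{k-1}^{k/(k-1)}\le\tfrac\delta8N+C_1N_2^{k/2}\le\tfrac\delta8N+C_2\big(V_2^{k/2}+N^{k/2}\big).
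\]
By \eqref{taylor}, the motion of the center contributes to $N'$ at most $k|Z'|N_{k-1}\le CN^{1+1/k}$. By (B3), mortality and $\p_t\phi$ together contribute at most $-\delta N+C\tilde g(A)$. For small $\delta_1$ we obtain
\[
N'\le-\tfrac\delta2N+C\big(V_2^{k/2}+\e^k+\tilde g(A)\big).
\]
Finally, the trace of the last equation in \eqref{taylor} gives
\[
(V_2^{k/2})'\le-\tfrac k8V_2^{k/2}+C\e^k+CN^{1+1/k}.
\]
Add the two inequalities with $K$ large, and then decrease $\delta_1$.
\end{proof}

\section{The dynamics between two jumps}\label{sec slow}

The following property is the one that we pass from each phase to the next.

\begin{definition}
Let $v\ge0$ vanish at $z$. A family of probability measures $\mu_\e$ is \emph{prepared} for $(z,v)$ if, for all $k\ge1$, $r,M>0$ and $\beta\in(0,1)$,
\[
\int|y-z|^k\exp\big(\beta[v]_{r,M}(y)/\e^2\big)\,\mu_\e(dy)\to0\qquad\text{as }\e\to0 .
\]
\end{definition}

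The weight equals $1$ near $z$. So the same integral with $k=0$ stays bounded, and it is enough to check the property for large $k$. It is also enough to check it for small $r$, large $M$ and $\beta$ close to $1$.

\begin{prop}\label{slow}
Suppose that $s_\e\to T_n$ and that $g_\e(s_\e)$ is prepared for $(z_n,u(T_n,\cdot))$. Then for every $T\in(T_n,T_{n+1})$, the family $g_\e(T)$ is prepared for $(\zs(T),u(T,\cdot))$. On compact subsets of $(T_n,T_{n+1})$, we have $V_j=O(\e^j)$ for all $j$, and the limits in Theorem \ref{main}{\rm(i)} hold uniformly.
\end{prop}
\begin{proof}
In this proof we put $\zs(T_n)=z_n$.

\emph{Step 1: a barrier.} Take $\kappa\le1$ as in \eqref{kappa}. Let $\Lambda=(1+\sup a_+)/\kappa$, and let $M$ exceed $u$ on $[T_n,T]\times B_R$. For small $\eta$ and $r$, set
\[
\phi(t,y)=\beta(t)\,[u(t,\cdot)]_{r,M}(y),\qquad\beta(t)=1-\eta e^{\Lambda(t-T_n)} .
\]
This function satisfies (B1), and it vanishes for $|y-\zs(t)|\le r$.

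By Lemma \ref{lem u}(a), $\phi=\beta M$ outside a large ball. There $\p_t\phi\le0$ and $-a>1$. Inside that ball, \eqref{S2} gives $\p_t[u]_{r,M}\le-a+Cr$. Indeed, the truncation at $M$ is inactive on $B_R$, and $-a>0$ outside $B_R$. Therefore
\[
\p_t\phi\le-a+(1-\beta)\big(a-\Lambda[u]_{r,M}\big)+Cr .
\]
Where $a\le-\kappa/2$, the term $a-\Lambda[u]_{r,M}$ is at most $-\kappa/2$. Elsewhere $[u]_{r,M}\ge\kappa$ for small $r$, and this term is at most $-1$. With $\delta=\eta\kappa/12$ and $r$ small, we get $\p_t\phi\le-a-3\delta$ everywhere.

Now compose $\phi$, $\zs$ and $a$ with the increasing affine map from $[s_\e,T]$ onto $[T_n,T]$, and keep the same names. This map tends to the identity, so $\p_t\phi\le-a-2\delta$ for small $\e$. Thus $\phi$ is a barrier, with $A=\emptyset$ and radius $r/2$, as long as
\begin{equation}\label{boot}
|Z-\zs|\le r/2,\qquad|\bm-m(\zs)|\le\delta .
\end{equation}

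\emph{Step 2: the gradient flow.} By hypothesis, $\N(s_\e)\to0$ and $Z(s_\e)\to z_n$. Put $\tau=(t-s_\e)/\e^2$. As long as \eqref{boot} holds, Lemma \ref{key} gives
\[
\N\le o(1)e^{-c\tau}+C\e^k .
\]
Then \eqref{taylor} gives, with another $c>0$,
\[
\Sigma=\e^2I+o(1)e^{-c\tau}+O(\e^3),\qquad Z'=-\e^2\nabla m(Z)+o(1)e^{-c\tau}+O(\e^3).
\]
By Gronwall's lemma, $Z-\zs=o(1)$ uniformly, and so $\bm-m(\zs)=o(1)$. Hence \eqref{boot} persists up to time $T$. The parameters $\eta$ and $r$ can be taken arbitrarily small, and $M$ and $k$ arbitrarily large. This proves all the claims except convergence in total variation.

\emph{Step 3: the Gaussian profile.} Fix $L>0$ and let $s=t-L\e^2$. Let $h$ be the value at time $t$ of the solution of \eqref{Pg} with $m=0$ that starts from $g(s)$ at time $s$. Since $\int|m-\bm|g=O(\e)$, Gronwall's lemma gives $\|g(t)-h\|_{TV}\le Ce^L\e$.

We use the tree representation of McKean \cite{McKean}, which follows by iterating Duhamel's formula. The measure $h$ is the law of
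\[
\sum_iw_iX_i+\e\Big(1-\sum_iw_i^2\Big)^{1/2}Y .
\]
Here $w_i=2^{-d_i}$, where the $d_i$ are the depths of the leaves of a rate-one binary Yule tree at time $L$. The $X_i$ have law $g(s)$, the vector $Y$ is a standard Gaussian, and all these objects are independent. We have $\sum w_i=1$ and $\mathbb E\sum w_i^2=e^{-L/2}$. Conditioning on the tree and the $X_i$,
\[
\|h-\Gamma_\e(\cdot-Z(s))\|_{TV}\le C\,\mathbb E\Big[\sum_iw_i^2+\frac1\e\Big|\sum_iw_i(X_i-Z(s))\Big|\Big]\le Ce^{-L/4}.
\]
Since $|Z(t)-Z(s)|\le CL\e^2$, we conclude by letting $\e\to0$ and then $L\to\infty$.
\end{proof}

\section{The jump profile}\label{sec prof}

This section proves Proposition \ref{profile}. Equation \eqref{P0} is invariant under affine changes of variable and under adding a constant to $m$. So we take $S=[0,1]$, $z_-=0$, $\ys=1$ and $m(1)=0$. Then $m(0)=1+\as$, and we write $a(s)=\as-m(s)$. By (R3), the set $\{m\le1\}$ is an interval with right end $1$, on which $\p_sm<0$. In particular $m>0$ on $[0,1)$. For a solution $G$, we have $Z=\int sG$ and $\bm=m(0)+O(Z)$.

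\subsection{Three differential inequalities}
Let $P=G(\{1\})$ and $n_r=G((\frac23,1-r))$ for $0\le r<\frac13$. A child at $1$ has both parents at $1$. A child beyond $\frac23$ has both parents beyond $\frac13$, and $G((\frac13,1])\le3Z$. Hence
\begin{align}
P'&=P(P+\bm-1)=P(\as+O(Z)),\label{eqP}\\
n_r'&\le\Big(\max_{[0,1-r]}a+CZ\Big)n_r+9Z^2.\label{eqn}
\end{align}

For two solutions $G_1,G_2$, set $H(s)=(G_1-G_2)((s,\infty))$. This function vanishes outside $[0,1)$. On $[0,1)$ it satisfies
\[
H'(s)=\int H(2s-x)(G_1+G_2)(dx)+(\bm_1-1-m(s))H(s)-\int_s^1H\,\p_sm+G_2((s,1])\int_0^1H\,\p_sm .
\]
Let $E=\int_0^1e^{\Lambda s}|H|\,ds$. We change variables in the first term and use Fubini's theorem in the third. This gives
\[
E'\le\int_0^1\Big(e^{-\Lambda s/2}+a(s)+\frac C\Lambda+C_\Lambda(Z_1+Z_2)\Big)e^{\Lambda s}|H|\,ds .
\]
Let $a_1=\max_{[0,2/3]}a_+<\as$ and $\sigma=(\as-a_1)/4$. Since $a(0)=-1$, we can fix $\Lambda$ so large that $e^{-\Lambda s/2}+a+C/\Lambda\le a_++\sigma$ on $[0,1]$. We obtain both
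\begin{align}
E'&\le\big(a_1+\sigma+C(Z_1+Z_2)\big)E+C\sup_{s\ge2/3}|H|,\label{E1}\\
E'&\le\big(\as+\sigma+C(Z_1+Z_2)\big)E.\label{E2}
\end{align}

\subsection{Existence}
Start from $(1-\eta)\delta_0+\eta\delta_1$. Take $G_1=G$ and $G_2=\delta_0$, so that $Z\le E$. Consider the times during which $Z\le KP$ and $P\le P_0$, where $P_0$ is small in terms of $K$.

By \eqref{eqP}, $P'\ge\as P/2$, so the time integral of $P$ is at most $CP_0$. By \eqref{eqP} and \eqref{eqn},
\[
(n_0/P)'\le CKP\,(n_0/P)+9K^2P ,
\]
and hence $n_0\le P$. Then \eqref{E1} gives $(E/P)'\le-\sigma E/P+C$. So $E\le C_0P$, with $C_0$ independent of $K$ and $\eta$. With $K=2C_0$, the bound $Z\le KP$ persists until $P=P_0$.

Shift that time to $0$. Then $Z(0)\ge P_0$, and $Z\le Ce^{\as\tau}$ for $\tau\le0$, by \eqref{eqP}. These solutions are uniformly Lipschitz in time, in total variation. As $\eta\to0$, a subsequence converges weakly to a solution on $\R$. This solution satisfies \eqref{fast} and differs from $\delta_0$.

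\subsection{Uniqueness}
Let $G$ satisfy \eqref{fast}, and put $a'=\as-\sigma$. Note that $a'>a_1+\sigma$ and $2a'>\as+\sigma$. All estimates in this subsection are for $\tau\to-\infty$. By \eqref{eqP}, there is $b\ge0$ such that
\[
P=b\,e^{\as\tau}\big(1+O(e^{a'\tau})\big).
\]
For $r>0$ we have $\max_{[0,1-r]}a<\as$. By \eqref{fast}, we may therefore integrate \eqref{eqn} from $-\infty$, with no boundary term. This gives $n_r\le Ce^{2a'\tau}$ with $C$ independent of $r$. So $n_0=O(e^{2a'\tau})$.

Now take two such solutions with the same $b$. Then $\sup_{s\ge2/3}|H|=O(e^{2a'\tau})$ and $E=O(e^{a'\tau})$. Integrating \eqref{E1} from $-\infty$ improves the last bound to $E=O(e^{2a'\tau})$. Integrating \eqref{E2} from $-\infty$ then gives $E=0$.

The solution $\delta_0$ has $b=0$, and time translations multiply $b$ by an arbitrary positive factor. This proves uniqueness. It also shows that $P>0$ for the profile.

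\subsection{The landing point}
By (R3), there are $0<s_1<s_2<1$ and $\kappa>0$ such that $\p_sm<0$ on $[s_1,1]$ and $m\ge1+\kappa$ on $[0,s_2]$. Let $\Phi=\int(s_2-s)_+G$. Taking midpoints decreases the integral of a convex function, so
\[
\Phi'\le(\bm-1-\kappa)\Phi .
\]
On the other hand $P'\ge(\bm-1)P$ and $P\le1$. Hence $\Phi\le Ce^{-\kappa\tau}$ for $\tau\ge0$, and $G([0,s_1])\le Ce^{-\kappa\tau}$. It follows that
\begin{equation}\label{Zup}
Z'=\frac12\iint(m(x)-m(s))(s-x)\,G(dx)\,G(ds)\ge cV_2-Ce^{-\kappa\tau}.
\end{equation}
So $V_2$ is integrable on $\R_+$ and $Z$ has a limit $z_+\ge s_2$. As $V_2$ is Lipschitz, it tends to $0$. Thus $G\to\delta_{z_+}$.

Suppose that $m(z_+)\ge1$. Then $z_+<1$, so $P\le CV_2$ for large $\tau$, and $P$ is integrable. By \eqref{Zup}, $Z\le z_++Ce^{-\kappa\tau}$. Since $m$ decreases near $z_+$, for large $\tau$ we have
\[
\bm\ge m(Z)-CV_2\ge1-Ce^{-\kappa\tau}-CV_2 .
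\]
By \eqref{eqP}, $\log P$ is bounded below on $\R_+$. This is a contradiction, so $m(z_+)<1$.

Suppose finally that $z_+=1$. Then $\bm\to0$, and \eqref{ZS} gives $V_2'\le(\bm-\frac12)V_2$. Since $|Z'|\le CV_2$, the quantity $1-Z$ decays exponentially. Write $x=1-s$, and choose $\lambda$ such that $e^{\lambda x/2}\ge1+m(s)$ on $[0,1]$. The quantity $\Psi=\int xe^{-\lambda x}G$ is not identically zero, and
\[
\Psi'\ge\Big(\int xe^{-\lambda x/2}G\Big)\Big(\int e^{-\lambda x/2}G-1\Big)\ge-C(1-Z)\Psi .
\]
So $\Psi$ does not tend to $0$, although $\Psi\le1-Z$. This contradiction gives $m(z_+)>0$, and \eqref{landing} is proved.\qed

\section{Convergence across a jump}\label{sec jump}

\begin{prop}\label{jump}
Let $T=T_{n+1}$ be finite and regular, with profile $G$ and landing point $z_+$. Suppose that the conclusions of Proposition \ref{slow} hold on $(T_n,T)$, and that $g_\e(t)\to\delta_{\zs(t)}$ for almost every $t<T$. Then there are $t_\e\to T$ such that $g_\e(t_\e+\e^2\tau)\to G(\tau)$ weakly, locally uniformly in $\tau$. Moreover, there are $s_\e\to T$ such that $g_\e(s_\e)$ is prepared for $(z_+,u(T,\cdot))$.
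\end{prop}

Throughout the proof we take $z_-=0$ and write $a(y)=m(0)-1-m(y)$. We continue $\zs$ beyond $T$ by \eqref{flow}, without a jump. By (R3), $a<\as$ on $S\setminus\{\ys\}$.

\subsection{The exit time}
Set
\[
\V(t)=\int\big(|y-\zs(t)|+|y-\zs(t)|^{p+2}\big)g(t).
\]
For $\omega>0$, let $t_\e(\omega)$ be the first time after $(T_n+T)/2$ at which $\V=\omega$. Between these two times, and as long as $t\le T+1$, we have
\begin{equation}\label{close}
|Z-\zs|+|\bm-m(\zs)|\le C\omega .
\end{equation}

We claim that $t_\e(\omega)\to T$ if $\omega$ is small. Proposition \ref{slow} gives $\liminf t_\e(\omega)\ge T$. Let $B$ be a small ball centered at $\ys$. For $t\le t_\e(\omega)$ in a fixed small neighborhood of $T$, \eqref{close} gives $\bm-1-\sup_Bm\ge\as/2$. Apply Lemma \ref{lower} at time $T-\theta$, then \eqref{surv}. Since $g(t)(B)\le1$, for such $t\ge T-\theta$ we get
\[
\frac{\as}2(t-T+\theta)\le u(T-\theta,\ys)+o(1).
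\]
By Lemma \ref{lem u}(c) and (R1), $u(T-\theta,\ys)\to0$ as $\theta\to0$. The claim follows.

\subsection{A barrier adapted to the exit time}
We choose parameters in the following order.
\begin{itemize}[label=$\triangleright$]
\item A number $a'\in(\frac23\as,\as)$ and $\delta\in(0,\frac12)$, with $a'+3\delta<\as$ and $a<a'-\delta$ on $S\cap\{|y|\le\frac23|\ys|\}$. This is possible for every $a'$ close enough to $\as$.
\item A radius $r\le|\ys|/100$ such that $a\le a'-\delta$ on $S_{2r}\cap\{|y|\le\frac23|\ys|\}$, such that $a\le2a'-\delta$ on $S_{2r}$, and such that $|m-m(0)|\le\frac18$ on $B_{2r}$. Every small $r$ will do.
\item Any $\eta\in(0,\frac18)$, any $M>0$, and any large $k$.
\item A level $\omega$, small in terms of all the above. We write $t_\e=t_\e(\omega)$.
\item Any sufficiently small $\theta>0$.
\end{itemize}
Let $F=\{|y|>\frac23|\ys|\}$. The set
\[
A=F\cap S_r\cap\{a\ge a'+2\delta\}
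\]
contains the fastest growing traits near $\ys$. Define
\[
\gamma(y)=\begin{cases}
a'&\text{on $A$ and outside $F$},\\
a'+3\delta&\text{on }(F\cap S_r)\setminus A,\\
2a'&\text{on }F\setminus S_r .
\end{cases}
\]
Note that $a'\le\gamma\le2a'$. Let $U=[u(T,\cdot)]_{r,M}$. By (R1) and Lemma \ref{lem u}, $U$ vanishes on $S_r$ and has a positive lower bound outside $S_{2r}$. Choose $\Lambda$ such that $\Lambda U\ge1+\sup a$ outside $S_{2r}$. On $[T-\theta,t_\e]$, set $\phi=\beta(t)U+\psi$, where
\[
\beta(t)=1-3\eta-\Lambda(t-T+\theta),\qquad\psi(t,y)=\min\Big(\frac\eta2(|y|-r)_+^2,\ \gamma(y)(t_\e-t)\Big).
\]
For small $\theta$ and $\e$, we have $\beta\ge1-4\eta$, and $\psi=\gamma\,(t_\e-t)$ outside $B_{2r}$.

\begin{lem}\label{lem bar}
The function $\phi$ is a barrier with parameters $\eta,\delta/2,r/2$ and exceptional set $A$. Moreover $\N(T-\theta)\to0$ as $\e\to0$.
\end{lem}
\begin{proof}
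For (B1), it is enough to show that $\psi$ is $2\eta$-subadditive. If $\gamma(y)=a'$, the inequality follows from $\gamma\ge a'$ and from the $\eta$-subadditivity of $\min(\frac\eta2(|y|-r)_+^2,a'(t_\e-t))$. Otherwise $y\in F$, and we use $\psi(t,y)\le2a'(t_\e-t)$. There are three cases.
\begin{itemize}[label=$\triangleright$]
\item Both parents lie outside $B_{2r}$. Then $\psi(t,y_1)+\psi(t,y_2)\ge2a'(t_\e-t)$.
\item $|\xi|\ge|\ys|/20$. Then $2\eta|\xi|^2\ge2a'(t_\e-t)$ for small $\theta$.
\item One parent, say $y_2$, lies in $B_{2r}$, and $|\xi|<|\ys|/20$. Then $|y_1|\ge2|y|-2|\xi|-2r>\frac65|\ys|$. So $y_1\in F\setminus S_r$ and $\psi(t,y_1)=2a'(t_\e-t)$.
\end{itemize}

For small $\omega$ and $\theta$, \eqref{close} gives $|Z|\le r/2$ and $|\bm-m(0)|\le\delta/2$. As $\phi=0$ on $B_r$, (B2) holds. For (B3), note that $\phi$ is nonincreasing in time. It remains to check that $\p_t\phi\le-a-\delta$ outside $A$. On $B_{2r}$ this holds because $a\le-\frac78$. Outside $S_{2r}$ it follows from the choice of $\Lambda$. On $S_{2r}\setminus(B_{2r}\cup A)$ we have $\p_t\phi\le-\gamma\le-a-\delta$, by the choice of $r$ and $\gamma$.

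We turn to the initial value. We claim that for small $\theta$ there is $\beta_1<1$ such that, for small $\e$,
\begin{equation}\label{init}
\phi(T-\theta,y)\le\beta_1\,u(T-\theta,y)\qquad\text{for }|y|\ge r .
\end{equation}
On $S_r$, the left side is at most $(a'+3\delta)(\theta+o(1))$, and we use (R2). Outside $S_r$, it is at most $(1-3\eta)\min(M,u(T,y))+C\theta$. There $u(T,\cdot)$ has a positive lower bound independent of $\theta$. Furthermore $u(T-\theta,\cdot)\ge u(T,\cdot)-C\theta$ on a large ball, by \eqref{S2}, and $u(T-\theta,\cdot)\ge M+1$ outside that ball. This proves \eqref{init}.

The function $u(T-\theta,\cdot)$ is continuous and coercive, and it is positive for $|y|\ge r/2$ by (R2). Since $\phi$ is bounded and vanishes on $B_r$, \eqref{init} implies
\[
\phi(T-\theta,\cdot)\le\beta_2[u(T-\theta,\cdot)]_{r_2,M_2}
\]
for some $\beta_2<1$, $r_2$ and $M_2$ independent of $\e$. The family $g_\e(T-\theta)$ is prepared, so $\N(T-\theta)\to0$.
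\end{proof}

We estimate the mass of $A$ backward from $t_\e$. Write $s=(t_\e-t)/\e^2$. On $A$ we have $\phi/\e^2=a's$ and $\bm-1-m\ge a'+\delta$. By \eqref{surv},
\[
\int_Ae^{\phi/\e^2}g(t)\le e^{-\delta s}g(t_\e)(A)\le C\omega\,e^{-\delta s}.
\]
For small $\omega$, Lemma \ref{key} therefore applies on the whole of $[T-\theta,t_\e]$. It gives
\[
\N(t)\le o(1)e^{-c(t-T+\theta)/\e^2}+C\e^k+C\omega\,e^{-\delta s},
\]
where $c$ and $C$ do not depend on $\theta$. By \eqref{taylor}, $|Z'|\le C\N^{2/k}$. We integrate this from $T-\theta$, and recall that $|\zs|\le C\theta$ on this interval. This gives the first of the following three bounds, valid on $[T-\theta,t_\e]$:
\begin{gather}
\V(t)\le o(1)+C\theta+Ce^{-cs},\label{C1}\\
g(t)(\{|y|>2r\})\le2e^{-a's},\label{C2}\\
\int_{\R^d\setminus S_r}|y|^ke^{(1-4\eta)U/\e^2}g(t)\le C.\label{C3}
\end{gather}
The other two follow from the bounds on $\int e^{\phi/\e^2}g$ and on $\N$.

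The level $\omega$ depends on the other parameters, but this is harmless. If $\tilde\omega<\omega$, then \eqref{C1} with $C\theta<\tilde\omega/2$ shows that $0\le t_\e(\omega)-t_\e(\tilde\omega)=O(\e^2)$. From now on we fix one choice of the parameters and the corresponding $t_\e=t_\e(\omega)$. For any other choice, \eqref{C2} and \eqref{C3} hold with $t_\e$ replaced by a time $t_\e-O(\e^2)$.

\subsection{The tails during the jump}
Fix $r,M>0$, $\beta\in(0,1)$ and $k\ge p+2$, and let $U=[u(T,\cdot)]_{r,M}$. We claim that, for every $L$,
\begin{equation}\label{tails}
\M(t):=\int\dist(y,S_{r/2})^ke^{\beta U/\e^2}g(t)\to0\qquad\text{uniformly for }|t-t_\e|\le L\e^2 .
\end{equation}

Apply \eqref{C3} with a radius $r_1\le r/4$, with $1-4\eta>\beta$ and with an exponent at least $k$. Outside $S_{r/2}$, the function $[u(T,\cdot)]_{r_1,M}$ is at least $U$ and has a positive lower bound. Hence $\M$ is exponentially small up to a time $t_\e-O(\e^2)$.

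To go further, let $\tilde g=e^{\beta U/\e^2}g$. Since $U=0$ on $S_r$, both $\int\tilde g$ and $\bm$ are at most $C(1+\M)$. Inequality \eqref{tilt} holds with $\eta=1-\beta$. As $S_{r/2}$ is convex,
\[
\dist(y,S_{r/2})^k\le C\big(\dist(y_1,S_{r/2})^k+\dist(y_2,S_{r/2})^k+|\xi|^k\big).
\]
Therefore $\M'\le C(1+\M)^2(\M+\e^k)$. So $\M$ remains $o(1)$ for any bounded fast time, which proves \eqref{tails}.

\subsection{Identification of the limit}
By \eqref{tails}, the measures $g_\e(t_\e+\e^2\tau)$ have bounded moments, locally uniformly in $\tau$. By \eqref{Pg}, they are then locally uniformly Lipschitz in $\tau$, in total variation. Every sequence $\e\to0$ thus has a subsequence along which they converge weakly, locally uniformly in $\tau$, to a solution $\widehat G$ of \eqref{P0} on $\R$. By \eqref{tails} again, $\widehat G$ is supported in $S$. Moreover
\begin{equation}\label{norm}
\V_{\widehat G}(\tau):=\int(|y|+|y|^{p+2})\,\widehat G(\tau)\le\omega\quad\text{for }\tau\le0,\qquad\V_{\widehat G}(0)=\omega .
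\end{equation}
In particular $\widehat G\ne\delta_0$. Since $\theta$ is arbitrary in \eqref{C1}, we have $\widehat G(\tau)\to\delta_0$ as $\tau\to-\infty$.

Let $a'<\as$ be close to $\as$. By \eqref{C2}, $\widehat G(\tau)(\{|y|>2r\})\le Ce^{a'\tau}$. For very negative $\tau$, we have $|m-\bm|\le\frac14$ on $B_{2r}$. The variance of $\widehat G$ then satisfies
\[
V_2'\le-\tfrac14V_2+Ce^{a'\tau},
\]
by \eqref{ZS} with $\e=0$. As $V_2$ is bounded, $V_2=O(e^{a'\tau})$. Since $|Z'|\le CV_2$ and $Z\to0$ at $-\infty$, we get $|Z|=O(e^{a'\tau})$. Finally $\int|y|\widehat G=|Z|$, because $0$ is an endpoint of $S$. This is \eqref{fast}. By Proposition \ref{profile}, $\widehat G$ is a translate of $G$.

The continuous function $\V_G$ has at most countably many local maximum values. We may choose $\omega$ different from all of them. Then only one translate of $G$ satisfies \eqref{norm}, so the whole family converges. Shifting $t_\e$ by a fixed multiple of $\e^2$ gives the first assertion of Proposition \ref{jump}.

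\subsection{Preparation of the next phase}
Fix $k,r,M,\beta$ as in \eqref{tails}. On $S_r$ we have $U=0$, and outside $S_r$ we have $|y-z_+|\le C\dist(y,S_{r/2})$. Hence
\[
\limsup_{\e\to0}\int|y-z_+|^ke^{\beta U/\e^2}g_\e(t_\e+L\e^2)\le\int|y-z_+|^kG(L).
\]
The right side tends to $0$ as $L\to\infty$. Only countably many parameters need to be considered. A diagonal argument gives $L_\e\to\infty$, with $\e^2L_\e\to0$, such that $s_\e=t_\e+L_\e\e^2$ has the required property. This ends the proof of Proposition \ref{jump}.\qed

\section{Proof of Theorem \ref{main}}\label{sec main}

By Assumption \ref{ass}, $g_\e(0)$ is prepared for $(z_0,u(0,\cdot))$, since $u(0,y)=\frac12|y-z_0|^2$. We apply Propositions \ref{slow} and \ref{jump} alternately. By induction on $n$, this proves (i) and (iii). It also shows that $g_\e(t)$ is prepared for $(\zs(t),u(t,\cdot))$ at each time $t$ considered in (i). For a nonempty open set $O$, this gives
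\[
g_\e(t)(O)\le C\exp\Big(-\frac\beta{\e^2}\inf_O[u(t,\cdot)]_{r,M}\Big).
\]
By Lemma \ref{lem u}, $u(t,\cdot)$ is continuous and coercive. So $\beta\inf_O[u(t,\cdot)]_{r,M}$ tends to $\inf_Ou(t,\cdot)$ as $r\to0$, $M\to\infty$ and $\beta\to1$. The opposite bound is Lemma \ref{lower}. This proves (ii).\qed

\section{Proof of Theorem \ref{escape}}\label{sec esc}

We take $z_\loc=0$, and write $D=|y_\loc|$ and $\rho=|z_0|$. For small $\rho$, the solution of \eqref{flow} satisfies $|\zs|+|\dot z_\ast|\le C\rho$ for all times.

\subsection{A single surviving individual}
The function $w$ in \eqref{w} is the cost of being born at time $0$ and surviving. Hence $u\le w$.

For $\rho=0$, $w$ is affine in $t$. By \eqref{Tloc}, $w(T_\loc,\cdot)$ is nonnegative and vanishes only at $y_\loc$. Its Hessian there is $I+T_\loc D^2m(y_\loc)$, and $\p_tw=-a<0$ at that point. For $\rho>0$ and bounded $t$, $w$ changes by $O(\rho(1+|y|))$, and its Hessian in $y$ does not change.

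The implicit function theorem gives a unique solution $(T,\ys)$ of \eqref{w} near $(T_\loc,y_\loc)$. It also follows that there are a closed ball $A$ centered at $y_\loc$, of radius at most $D/10$, and $c_0>0$, such that for small $\rho$:
\begin{itemize}[label=$\triangleright$]
\item $a>0$ on $[0,T]\times A$, and $w(T,\cdot)\ge0$ vanishes only at $\ys$, which lies in the interior of $A$;
\item $w(t,y)\ge2c_0(1+|y|)$ for $y\notin A$ and $T/2\le t\le T$.
\end{itemize}
The next lemma shows that more complicated pedigrees do not reach zero earlier.

\begin{lem}\label{comp}
Let $c_1>0$, and let $\rho$ be small in terms of $c_1$. Let $t_1\in[T/2,T]$. Let $v_1\ge0$ be $1$-subadditive and locally Lipschitz, with $|\nabla v_1|\le1+|y|$. Suppose that
\begin{enumerate}[label=\rm(\alph*)]
\item $v_1\le w(t_1,\cdot)$ on $A$, and $v_1\le w(t_1,\cdot)-c_1(1+|y|)$ outside $A$;
\item $v_1(y)\le\frac15|y-\zs(t_1)|^2$ for $|y|\le\frac52D$.
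\end{enumerate}
Then $u(t_1,\cdot)\ge v_1$.
\end{lem}
\begin{proof}
For $t\le t_1$ put $\sigma=t/t_1$, $q=\frac12|y-\zs(t)|^2$ and $\tilde v_1=v_1(y-\zs(t)+\zs(t_1))$. Define
\[
v^A=w-\sigma\big(w(t_1,\cdot)-v_1\big),\qquad v^B=(1-\sigma)q+\sigma\tilde v_1 .
\]
Let $v=v^A$ on $A$ and $v=v^B$ outside $A$. As $v(t_1,\cdot)=v_1$, it is enough to show that $v$ is a subsolution. Condition \eqref{S1} follows from (b).

We have $-a(t,y)=\big(w(t_1,y)-\frac12|y-z_0|^2\big)/t_1+O(\rho)$. Therefore
\[
\p_tv^A=-a-\frac{w(t_1,\cdot)-v_1}{t_1},\qquad\p_tv^B=\p_tv^A+O(\rho(1+|y|)).
\]
With (a), this gives \eqref{S2}. The functions $v^A$ and $v^B$ agree at $\sigma=0$ and at $\sigma=1$. So we also get
\begin{equation}\label{AB}
|v^A-v^B|\le C\rho\min(\sigma,1-\sigma)\qquad\text{on }A .
\end{equation}

For \eqref{S3}, write $\Delta[v]=v(y_1)+v(y_2)+|\xi|^2-v(y)$. Both $\Delta[q]$ and $\Delta[\tilde v_1]$ are nonnegative, so
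\[
\Delta[v^B]\ge\min(\sigma,1-\sigma)\big(\Delta[q]+\Delta[\tilde v_1]\big).
\]
By \eqref{AB}, it suffices to bound the last factor below, independently of $\rho$, when one of $y,y_1,y_2$ lies in $A$. With $x=y-\zs(t)$ and $x_i=y_i-\zs(t)$,
\[
\Delta[q]=\frac14|x_1-x_2|^2+\frac12\Big|\frac{x_1+x_2}2-\xi\Big|^2 .
\]
If this is small, then $x_1$, $x_2$ and $\xi$ are all close to $x/2$. As one of the three points lies in $A$, we get $0.8D\le|x|\le2.3D$. Then (b) gives $\Delta[\tilde v_1]\ge|\xi|^2-\frac15|x|^2\ge D^2/100$.
\end{proof}

\subsection{The first jump is regular}
We use Lemma \ref{comp} with $c_1=c_0$. The function $v_1$ is $\min(c,\frac15\dist(\cdot,K)^2)$, where $c\le\min(c_0,D^2/10,1)$ and $K$ is a convex set containing $\zs(t_1)$. Only the condition $v_1\le w(t_1,\cdot)$ on $A$ has to be checked.

First let $t_1<T$ and $K=\{\zs(t_1)\}$. We may take any such $c\le\min_Aw(t_1,\cdot)$, and this minimum is positive. Since $w$ decreases in time on $A$, the subsolution built above satisfies
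\[
v(t,y)\ge\min\big(c,\tfrac15|y-\zs(t)|^2\big)\qquad\text{for }t\le t_1 .
\]
This gives \eqref{kappa}, so $T_1\ge T$. On the other hand $u(T,\ys)\le w(T,\ys)=0$ and $\as=a(T,\ys)>0$. Hence $T_1=T$.

Next take $t_1=T-\theta$ and $c=\min_Aw(T-\theta,\cdot)$. The minimizers tend to $\ys$ as $\theta\to0$, so $c=\as\theta+o(\theta)$. This proves (R2).

Finally take $t_1=T$, $K=S_r$ and $c$ small in terms of $r$. We find that $u(T,\cdot)$ is nonnegative, and positive outside $S$. Its zero set is closed, contains $z_-$ and $\ys$, and is stable under taking midpoints. This proves (R1).

Condition (R3) is stable under small changes of the endpoints. Part (i) is proved.

\subsection{There is no second jump in case (ii)}
We may assume that the interval $J=\{m<m(0)\}$ lies to the right of $0$. For $\rho=0$, the function $w(T_\loc,\cdot)$ is strictly convex on $J$, and its zeros lie in $J$. So $y_\loc$ is unique and non-degenerate. Moreover $\p_ym(y_\loc)=-y_\loc/T_\loc<0$, so $m$ decreases strictly on $J\cap(-\infty,y_\loc]$, with negative derivative. This gives (R3), and part (i) applies.

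By \eqref{w},
\[
w(T,y)=\tfrac12(y-\ys)^2+T\big[m(y)-m(\ys)-\p_ym(\ys)(y-\ys)\big].
\]
For $y\ge\ys$ the bracket is nonnegative. If in addition $y\notin A$, it is at least $c(1+|y|)$, uniformly for small $\rho$. Hence $v_1=\frac12(y-\ys)_+^2$ satisfies (a) in Lemma \ref{comp}. It satisfies (b) as well, because $\frac12(\frac32)^2<\frac15(\frac52)^2$. Thus
\[
u(T,y)\ge\tfrac12(y-\ys)_+^2 .
\]

For $t\ge T$, let $\zeta(t)$ solve \eqref{flow} with $\zeta(T)=\ys$. After the jump, $\zs$ and $\zeta$ lie in $J$, to the left of the global minimum, and $\zs<\zeta$. By convexity,
\[
\frac d{dt}\big(m(\zs)-m(\zeta)\big)=|\p_ym(\zeta)|^2-|\p_ym(\zs)|^2\le0 .
\]
So $1+m(\zeta)-m(\zs)\ge2\kappa$ for all $t>T$, where $2\kappa:=1+m(\ys)-m(z_+)$. This number is positive by \eqref{landing}.

Set $v=\frac12(y-\zeta(t))_+^2$. It vanishes at $\zs(t)$ and is $1$-subadditive. Moreover
\[
\p_tv=\p_ym(\zeta)\,(y-\zeta)_+\le m(y)-m(\zeta)\le-a(t,y)-2\kappa .
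\]
The first inequality follows from convexity and monotonicity on $J$, and from $m(y)>m(\zeta)$ outside $J$. Extending $u$ beyond $T$ by $v$ gives a subsolution, so $u\ge v$. Wherever $a\ge-\kappa$ we have $m(y)\le m(\zeta)-\kappa$. This forces $y\ge\zeta+c$, with $c>0$ independent of $t$. Hence \eqref{kappa} holds for all $t>T$, and $T_2=\infty$.\qed

\section{Discussion}\label{sec disc}

\textbf{The role of the barrier.} Theorem \ref{escape} accounts for the kind of behavior observed in \cite{Patout}. The population waits for a time of order one and crosses in a time of order $\e^2$. By \eqref{w}, the waiting time and the pioneer depend only on $m$ along the trajectory and in the lower well. They ignore the barrier, because the pioneers are born directly on the other side. The profile, in contrast, involves $m$ on the whole segment $S$, where the hybrids live.

\textbf{The landing point.} The population lands neither at the optimum nor at the pioneer trait. By \eqref{landing}, hybridization leaves it with a mortality excess over the pioneers that lies strictly between $0$ and $1$. The upper bound is what allows the gradient flow to start again.

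\textbf{Memory.} Just after a jump, the distribution is again Gaussian in total variation, but its tails are not. Indeed $u$ is close to $0$ on all of $S$. An ansatz of the form $\Gamma_\e(\cdot-\zs)e^{-U_\e}$, with $U_\e$ uniformly Lipschitz as in \cite{Patout}, cannot hold there. These tails determine the next jump. This is why the state of the limit system is the pair $(\zs,u)$.

\textbf{What is not proved.} We have verified regularity only in the setting of Theorem \ref{escape}. For other trajectories it has to be checked on $u$. If two pioneers arrive together, we expect the outcome to depend on subexponential factors. If (R3) fails, the profile might converge to a state spread over several wells. We do not know whether generic landscapes have only regular jumps, or whether jumps can accumulate in finite time.

\end{document}
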